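\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the existence of periodic $N$-vortex motions in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartsch and Dai proved that the Hamiltonian system
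\[
\dot z_k=-i\nabla_{z_k}H_\Om(z),\quad k=1,\dots,N,
\]
for $N$ identical point vortices in a domain $\Om\subset\C$ has periodic solutions of every sufficiently small period near each stable critical point of the Robin function. These solutions resemble a rotating regular polygon. We give a short proof of the full theorem, in which the critical point may be degenerate and the regular part of $H_\Om$ is only of class $\cC^2$. The proof applies the implicit function theorem once, at a single point, and ends with a winding number argument. The nondegeneracy of the polygon comes from the fact that, for a function without negative frequencies, the mean of the square is the square of the mean.
\end{abstract}

\section{Introduction}\label{sec:intro}

The positions $z_1(t),\dots,z_N(t)$ of $N\ge2$ point vortices of unit strength in a domain $\Om\subset\C$ satisfy
\[
\dot z_k=-i\nabla_{z_k}H_\Om(z),\quad k=1,\dots,N, \tag{HS}
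\]
where gradients are taken in $\R^2=\C$ and
\begin{equation}\label{eq:ham}
H_\Om(z)=-\frac1{2\pi}\sum_{\substack{j,k=1\\ j\ne k}}^N\log|z_j-z_k|-F(z),
\qquad F(z)=\sum_{j,k=1}^N g(z_j,z_k).
\end{equation}
In the model of Kirchhoff, Routh and Lin, $g$ is the regular part of a hydrodynamic Green's function of $\Om$; see \cite{lin,newton}. A single vortex follows the level lines of the Robin function $h(a)=g(a,a)$.

In the whole plane, where $g=0$, a regular $N$-gon of radius $r$ rotates rigidly with period $T_r=4\pi^2r^2/(N-1)$. Bartsch and Dai \cite{bartsch-dai} showed that for small $r$ this motion persists in a domain, provided it is placed near a stable critical point of $h$. They reduce the action functional along a noncompact three-dimensional manifold of polygons, whose nondegeneracy they derive from identities between trigonometric sums. After their rescaling the center of the polygon ranges over a set of diameter of order $1/r$. The reduction is therefore carried out by a contraction argument with uniform constants. It is followed by estimates for the correction term and its derivative, and by a $\cC^1$ expansion of the reduced functional.

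A second proof is contained in the work of Bartsch and Gebhard \cite{bartsch-gebhard}. They treat general relative equilibria and obtain global continua of solutions, for which they develop a degree for a class of $S^1$-equivariant gradient maps in Hilbert space. The most direct earlier argument that we know of is due to Bartsch \cite{bartsch}. It is a contraction argument based on a linearization whose inverse has size $r^{-2}$, and it requires the critical point of $h$ to be nondegenerate. Nondegeneracy, up to symmetries, is also assumed in Gebhard's extension to several clusters \cite{gebhard}, and in the continuation of critical points by means of a return map that Fejoz and Wang \cite{fejoz-wang} carry out for $N=2$. Moreover, the general theorems of \cite{bartsch,bartsch-gebhard,gebhard} take the nondegeneracy of the relative equilibrium as a hypothesis. For the polygon it has to be supplied separately, as in \cite[Lemma~4.1]{bartsch-dai}.

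In this note we prove the theorem of \cite{bartsch-dai} with no action functional, no equivariant degree and no remainder estimates. We keep the ansatz of that paper, in which all vortices follow one loop, and make three changes.

First, we write the loop as $a+ru$, where $u$ has mean zero, and we do not rescale the center $a$. The mean-free part of the equation is then a regular perturbation problem for $u$ with parameters $r$ and $a$. The mean of the equation, divided by $r$, is a continuous vector field in $a$, and at $r=0$ this field is a multiple of $\nabla h$.

Second, we fix the phase of $u$ and compensate by adding a term $\la\dot u$ to the equation. The energy identity forces $\la=0$.

Third, we test the linearized equation for $v$ with $v^+-v^-$, where $v^+$ and $v^-$ collect the positive and the negative frequencies of $v$. The whole logarithmic interaction then collapses to the square of one real Fourier coefficient. This gives the nondegeneracy of the polygon for all $N$ at once.

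Each of these devices has a history. Splitting off the mean is the method of Cesari and Hale \cite{hale}. Artificial dissipation terms appear in Schmidt's proof of the Lyapunov center theorem \cite{schmidt} and in \cite{munoz}, and they have been used to compute vortex choreographies in \cite{calleja}. Testing an indefinite form with $v^+-v^-$ is familiar from Lazer's lemma on bilinear forms \cite{lazer}. Our contribution consists of the identity \eqref{eq:key} for the logarithmic interaction, and of the observation that these devices together leave nothing to estimate.

\section{Statement of results}\label{sec:results}

Fix $N\ge2$, a domain $\Om\subset\C$, and an arbitrary function $g\in\cC^2(\Om\times\Om,\R)$ with $g(w,z)=g(z,w)$. Define $H_\Om$ by \eqref{eq:ham} and put $h(a)=g(a,a)$. Following \cite{bartsch-dai}, we call an isolated critical point $a_0$ of $h$ \emph{stable} if
\[
H_*(h^c,h^c\setminus\{a_0\})\ne0,\qquad\text{where } c=h(a_0),\quad h^c=\{a\in\Om:h(a)\le c\}.
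\]
Any homology or cohomology theory may be used here.

\begin{Thm}[{Bartsch and Dai \cite[Theorem~2.1]{bartsch-dai}}]\label{thm:main}
Let $a_0\in\Om$ be a stable critical point of $h$. Then there is $r_0>0$ such that for every $r\in(0,r_0]$ the system {\rm(HS)} has a collision-free solution $z^r$ of minimal period $T_r=4\pi^2r^2/(N-1)$ with
\[
z^r_k(t)=z^r_1\big(t+(k-1)T_r/N\big),\quad k=1,\dots,N.
\]
Moreover, there are points $a_r\in\Om$ such that, as $r\to0$, we have $a_r\to a_0$ and
\[
\frac1r\big(z^r_1(T_rt/2\pi)-a_r\big)\to u_0(t):=e^{it}\quad\text{in }H^1(\R/2\pi\Z,\C).
\]
\end{Thm}

\begin{Rem}\label{rem:stable}
a) We use stability only through the fact that $\nabla h$ has nonzero winding number on small circles around $a_0$. This consequence of stability is known \cite[Remark~2.2~a)]{bartsch-gebhard} and does not involve the vortex system. For completeness we prove it in Lemma~\ref{lem:index}.

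b) If $\Om$ is bounded and $h\to\infty$ at $\pa\Om$, our reduction also yields periodic solutions near the set of minima of $h$, whether or not these are isolated; see Remark~\ref{rem:bounded}.
\end{Rem}

\section{Preliminaries}\label{sec:prelim}

We write $\cC^0$, $L^2$ and $H^1$ for the usual spaces of $2\pi$-periodic complex functions, regarded as real Banach spaces. The mean, the scalar product and the Fourier coefficients are denoted by
\[
[w]=\frac1{2\pi}\int_0^{2\pi}w\,dt,\qquad
\langle v,w\rangle=\re\,[\ov v\,w],\qquad
\al_n(w)=[w\,e^{-int}].
\]
With $\theta_k=2\pi k/N$ we set
\[
\wh u(t)=\big(u(t),u(t+\theta_1),\dots,u(t+\theta_{N-1})\big),\qquad
\de_ku(t)=u(t)-u(t+\theta_k).
\]
In particular $\wh a=(a,\dots,a)$ for a constant $a\in\C$. We look for solutions of the form
\begin{equation}\label{eq:ansatz}
z(t)=\wh a+r\,\wh u(2\pi t/T_r).
\end{equation}
Since $H_\Om$ is invariant under permutations of the $z_k$, all equations in (HS) are then time shifts of the first one. Writing $\pa_1F=\nabla_{z_1}F$, the first equation reads
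\[
i\dot z_1+\frac1\pi\sum_{j=2}^N\frac1{\,\ov{z_1-z_j}\,}+\pa_1F(z)=0.
\]
We insert \eqref{eq:ansatz} and multiply by $2\pi r/(N-1)$. This shows that for $r>0$ the function \eqref{eq:ansatz} solves (HS) if and only if
\begin{equation}\label{eq:loop}
i\dot u+V(u)+rf(r,a,u)=0,
\end{equation}
where
\[
V(u)=\frac2{N-1}\sum_{k=1}^{N-1}\frac1{\,\ov{\de_ku}\,},\qquad
f(r,a,u)=\frac{2\pi}{N-1}\,\pa_1F(\wh a+r\wh u).
\]
Both maps are defined on the open set
\[
\La=\big\{(r,a,u)\in\R\times\Om\times H^1:\ a+ru(t)\in\Om,\ \de_ku(t)\ne0\ \text{ for } t\in\R,\ 0<k<N\big\},
\]
which contains $(0,a_0,u_0)$. They are obtained by substituting into the $\cC^1$ functions $\zeta\mapsto1/\ov\zeta$ and $\pa_1F$. Hence they are $\cC^1$ maps into $\cC^0$, even when $u$ is measured in the norm of $\cC^0$. Differentiating $F(\wh a)=N^2h(a)$ and using the symmetry of $F$, we find
\begin{equation}\label{eq:f0}
f(0,a,u)=\frac{2\pi N}{N-1}\,\nabla h(a).
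\end{equation}

We shall also use the difference quotients
\begin{equation}\label{eq:Q}
Q_kw:=\frac{\de_kw}{\de_ku_0}
=\sum_{n\in\Z}\frac{1-e^{in\theta_k}}{1-e^{i\theta_k}}\,\al_n(w)\,e^{i(n-1)t},\qquad 0<k<N.
\end{equation}
All we need from this formula is that $Q_k$ lowers every frequency by one and that $[Q_kw]=\al_1(w)$.

\begin{Lem}\label{lem:V}
For $(r,a,u)\in\La$ and $w\in L^2$ we have
\begin{equation}\label{eq:V}
\langle V(u),w\rangle=\frac1{N-1}\sum_{k=1}^{N-1}\re\left[\frac{\de_kw}{\de_ku}\right].
\end{equation}
Furthermore:
\begin{itemize}
\item[\rm a)] $[V(u)]=0$;
\item[\rm b)] $i\dot u_0+V(u_0)=0$;
\item[\rm c)] $\langle V(u)+rf(r,a,u),\dot u\rangle=0$.
\end{itemize}
\end{Lem}

\begin{proof}
Since $\de_ku(t-\theta_k)=-\de_{N-k}u(t)$, a shift of time gives
\[
\left[\frac{\de_kw}{\de_ku}\right]
=\left[\frac{w}{\de_ku}\right]-\left[\frac{w(\cdot+\theta_k)}{\de_ku}\right]
=\left[\frac{w}{\de_ku}\right]+\left[\frac{w}{\de_{N-k}u}\right].
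\]
Summing over $k$ and taking real parts proves \eqref{eq:V}.

a) Take $w$ constant in \eqref{eq:V}.

b) By \eqref{eq:V} and \eqref{eq:Q} we have $\langle V(u_0),w\rangle=\re\al_1(w)=\langle u_0,w\rangle$ for all $w$. Thus $V(u_0)=u_0=-i\dot u_0$.

c) For $w=\dot u$ the $k$-th term in \eqref{eq:V} is $\big[\frac d{dt}\log|\de_ku|\big]=0$. By the symmetry of $F$, the $N$ terms that the chain rule produces in $\frac d{dt}F(\wh a+r\wh u)$ are time shifts of one another. Therefore
\[
Nr\,\big\langle\pa_1F(\wh a+r\wh u),\dot u\big\rangle=\Big[\frac d{dt}F(\wh a+r\wh u)\Big]=0.\qedhere
\]
\end{proof}

\section{Finite-Dimensional Reduction}\label{sec:reduction}

We fix the center and the phase of $u$ by working in the spaces
\[
X=\{u\in H^1:\ [u]=0,\ \al_1(u)\in\R\},\qquad Y=\{y\in L^2:\ [y]=0\}.
\]
For $(r,a,u)\in\La$ with $u\in X$, and for $\la\in\R$, put
\[
\cE(r,a,u,\la)=(i+\la)\dot u+V(u)+rf(r,a,u)-r[f(r,a,u)].
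\]
By Lemma~\ref{lem:V}~a) and b), $\cE$ is a $\cC^1$ map into $Y$ that vanishes at $(0,a_0,u_0,0)$. Its derivative with respect to $(u,\la)$ at this point is
\[
L:X\times\R\to Y,\qquad L(v,\mu)=i\dot v+i\mu u_0+V'(u_0)v.
\]

\begin{Lem}\label{lem:iso}
$L$ is an isomorphism.
\end{Lem}

\begin{proof}
The Fourier coefficients of $i\dot v+i\mu u_0$ are $-n\al_n(v)$ for $n\ne1$, and $-\al_1(v)+i\mu$ for $n=1$. Hence $(v,\mu)\mapsto i\dot v+i\mu u_0$ is an isomorphism from $X\times\R$ onto $Y$. The operator $V'(u_0):X\to Y$ is compact, because $H^1$ embeds compactly into $\cC^0$. By the Fredholm alternative it suffices to show that $L$ is injective.

Given $v\in X$, write $v=v^++v^-$, where $v^+$ contains the frequencies $n\ge1$ and $v^-$ the frequencies $n\le-1$. Then $Q_kv^+$ has no negative frequencies, so the mean of its square is $[Q_kv^+]^2=\al_1(v)^2$. The function $Q_kv^-$ has only negative frequencies, so its square has mean zero. Now take $w=v^+-v^-$ in \eqref{eq:V} and differentiate at $u_0$ in the direction $v$:
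\begin{equation}\label{eq:key}
\begin{aligned}
\langle V'(u_0)v,w\rangle
&=-\frac1{N-1}\sum_{k=1}^{N-1}\re\,[Q_kv\cdot Q_kw]\\
&=-\frac1{N-1}\sum_{k=1}^{N-1}\re\big[(Q_kv^+)^2-(Q_kv^-)^2\big]=-\al_1(v)^2.
\end{aligned}
\end{equation}
Here we used that $\al_1(v)$ is real. For the same reason $\langle iu_0,w\rangle=\im\al_1(v)=0$, and so
\[
-\langle L(v,\mu),w\rangle=\sum_{n\ne0}|n|\,|\al_n(v)|^2+\al_1(v)^2.
\]
Thus $L(v,\mu)=0$ implies $v=0$, and then $\mu=0$.
\end{proof}

We can now solve \eqref{eq:loop} up to an additive constant.

\begin{Lem}\label{lem:reduction}
There is a $\cC^1$ map $(r,a)\mapsto u_{r,a}\in X$, defined near $(0,a_0)$, such that $u_{0,a_0}=u_0$, $(r,a,u_{r,a})\in\La$, and $u=u_{r,a}$ satisfies
\begin{equation}\label{eq:reduced}
i\dot u+V(u)+rf(r,a,u)=r\beta_r(a),\qquad\text{where }\ \beta_r(a):=[f(r,a,u_{r,a})].
\end{equation}
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:iso} and the implicit function theorem, the equation $\cE=0$ has a solution $(u,\la)$ that is a $\cC^1$ function of $(r,a)$ near $(0,a_0)$ and equals $(u_0,0)$ at that point. Take the scalar product of this equation with $\dot u$. Both $i\dot u$ and the constants are orthogonal to $\dot u$, so Lemma~\ref{lem:V}~c) leaves $\la\langle\dot u,\dot u\rangle=0$. Since $u$ is not constant, $\la=0$, and $\cE=0$ becomes \eqref{eq:reduced}.
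\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Choose an open disc $D$ centered at $a_0$ such that $\ov D\subset\Om$ contains no other critical point of $h$, and such that $u_{r,a}$ is defined for all $a\in\ov D$ and all small $r$. We begin with the known fact mentioned in Remark~\ref{rem:stable}~a).

\begin{Lem}\label{lem:index}
If $a_0$ is stable, then $\nabla h$ has nonzero winding number along $\pa D$.
\end{Lem}

\begin{proof}
Every isolated critical point has arbitrarily small Gromoll--Meyer pairs; see \cite{gromoll-meyer} and \cite[Section~I.5]{chang}. Thus $a_0$ has a compact neighborhood $B\subset D$ with the following two properties: the set $B^-\subset\pa B$ of points at which the flow of $-\nabla h$ leaves $B$ immediately is closed, and $H_*(B,B^-)\cong H_*(h^c,h^c\setminus\{a_0\})$.

Suppose that the winding number is zero. Then $-\nabla h=e^{\phi}$ on $D\setminus\{a_0\}$ for a complex $\cC^1$ function $\phi$. Let $\chi$ be a smooth function that vanishes near $a_0$ and equals $1$ outside a compact subset of the interior of $B$. Then $e^{\chi\phi}$ is a $\cC^1$ vector field on $D$ without zeros, and it agrees with $-\nabla h$ near $\pa B$. It has no closed orbit, since such an orbit would enclose a zero. By the Poincar\'e--Bendixson theorem, each of its forward orbits leaves $B$. Its exit set is still the closed set $B^-$, so the first exit time is continuous on $B$ (Wa\.zewski's theorem \cite[Chapter~II]{conley}). Following the flow up to this time deforms $B$ onto $B^-$. Hence $H_*(B,B^-)=0$, and $a_0$ is not stable.
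\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $(r,a)\mapsto\beta_r(a)$ is continuous. By \eqref{eq:f0} it follows that
\[
\beta_r\to\beta_0=\frac{2\pi N}{N-1}\,\nabla h\quad\text{uniformly on }\ov D\text{ as }r\to0.
\]
For all small $r>0$ we therefore have $|\beta_r-\beta_0|<|\beta_0|$ on $\pa D$, so $\beta_r$ has the same winding number along $\pa D$ as $\nabla h$. By Lemma~\ref{lem:index}, $\beta_r$ has a zero $a_r\in D$. Every accumulation point of $a_r$ as $r\to0$ is a zero of $\nabla h$ in $\ov D$. Hence $a_r\to a_0$, and $u^r:=u_{r,a_r}\to u_0$ in $H^1$.

By \eqref{eq:reduced}, $u^r$ solves \eqref{eq:loop} with $a=a_r$; in particular it is of class $\cC^1$. Thus
\[
z^r(t)=\wh{a_r}+r\,\wh{u^r}(2\pi t/T_r)
\]
is a $T_r$-periodic solution of (HS) with the required symmetry and the required limit. It stays in $\Om^N$ and has no collisions because $(r,a_r,u^r)\in\La$. Finally, $\al_1(u^r)\to1$, whereas a $2\pi$-periodic function with a smaller period has $\al_1=0$. So the period $T_r$ is minimal for small $r$.
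\end{proof}

We close by justifying Remark~\ref{rem:stable}~b), which is not needed for the theorem.

\begin{Rem}\label{rem:bounded}
Section~\ref{sec:reduction} applies at every point $a_0\in\Om$, critical or not. By the uniqueness in the implicit function theorem, the local solutions combine to a $\cC^1$ map $(r,a)\mapsto u_{r,a}$ on a neighborhood of $\{0\}\times\Om$, with $u_{0,a}=u_0$. Let $\psi_r(a)$ be the value at $u=u_{r,a}$ of the action
\[
\frac12\langle i\dot u,u\rangle+\frac1{N-1}\sum_{k=1}^{N-1}\big[\log|\de_ku|\big]
+\frac{2\pi}{N(N-1)}\big[F(\wh a+r\wh u)\big].
\]
By \eqref{eq:V}, \eqref{eq:reduced} and the symmetry of $F$, the derivative of the action with respect to $u$ in a direction $w\in X$ is $r\langle\beta_r(a),w\rangle=0$. Its gradient with respect to $a$ is $\beta_r(a)$. Hence $\nabla\psi_r=\beta_r$. Moreover, $\psi_0$ differs from $\frac{2\pi N}{N-1}h$ by a constant.

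Now let $\Om$ be bounded, with $h\to\infty$ at $\pa\Om$, and let $a_r$ minimize $\psi_r$ on the compact set $K=\{h\le\min h+1\}$. Since $\psi_r\to\psi_0$ uniformly on $K$, we have $h(a_r)\to\min h$. For small $r$ the point $a_r$ is therefore interior to $K$, and $\beta_r(a_r)=0$. The conclusions of Theorem~\ref{thm:main} follow as above, with $a_r$ approaching the set of minima of $h$ instead of a given point. Critical points whose only degeneracy is caused by a symmetry of the domain were treated earlier in \cite{gebhard}.
\end{Rem}

\end{document}
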